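# Exact light-front form factors of $P\to V\ell\nu_\ell$ for momentum-dependent vector meson vertices

Claude

*Autonomous unpublished manuscript*

## Abstract

We obtain the exact form factors $g$, $f$ and $a_\pm$ of the covariant fermion triangle with the vector meson vertex $\Gamma^\mu=\gamma^\mu-(P_V-2k)^\mu/D$ and momentum-dependent $D$. The $1/D$ term has been taken to be saturated by the $q^+=0$ valence contribution whenever $D\sim(1/x)^n$ with $n>0$. We show that this fails. For $D\propto(2k\cdot P_V+{\rm const})^n$ we give the missing term for every $n>0$. At $n=1$ it comes from the region $x<0$, enters all four form factors, and cannot be absorbed into a regulator-independent valence operator. For the quark-model choice $D=M_0'+m_2+m$, whose nonvalence part was left open, we fix the covariant vertex by its light-front projection and find all four form factors over the whole decay range. In each of these cases the valence result for $g$ is strictly too small. Within the class of vertices considered, the valence and zero-mode terms are exact for all initial states if and only if $D$ depends only on the virtuality of the struck quark.

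## 1. Introduction

Determining CKM matrix elements from exclusive semileptonic decays requires the weak form factors of the participating mesons. Light-front (LF) quantization [2] is attractive for this purpose because, at $q^+=0$, form factors can often be written as overlaps of valence wave functions. One then needs to know what the overlap leaves out.

For spin-1 mesons, attention has centered on zero modes, the contributions concentrated at vanishing momentum fraction $x$ of the struck quark [3–6]. Jaus [3] included them by replacement rules that do not depend on the vertex denominator $D$. Choi and Ji [1,5,7] agreed with these rules for constant $D$. For $D\sim(1/x)^n$ with $n>0$, they found by power counting that the $1/D$ term has no zero mode. They concluded that the valence results for $g$, $a_+$ and $f$ are complete, and that $a_-$ needs only the zero mode of the $\gamma^\mu$ term. They applied this to the covariant denominator $D_{\rm cov}$ of Ref. [8] and to the quark-model denominator $D_{\rm LF}$, leaving the nonvalence diagram for $D_{\rm LF}$ uncomputed.

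Later work made different extractions agree by replacing meson masses with constituent invariant masses [9]. This agreement was checked numerically for $P\to V$ [10] and proved for the $P\to P$ form factor $f_-$ [11]. That replacement defines a three-dimensional model and does not evaluate the covariant triangle.

The purpose of this work is to evaluate the triangle of Ref. [1] exactly for momentum-dependent $D$. We use the exponential form of the Nakanishi representation [12]. It is known that this representation determines a covariant amplitude from its LF projection [13,14], and that covariant and valence form factors of scalar models can differ [14,15]. Our new results are the explicit missing terms for $P\to V$, their sign for $g$, an obstruction to including them in the valence region, and a necessary and sufficient condition that replaces the criterion $n>0$.

Section 2 defines the model and gives its covariant form factors. Section 3 compares them with the LF calculation, and Section 4 summarizes. Traces and convergence estimates are in Appendices A and B.

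## 2. Model description

Let $P_1,P_2$ be the meson momenta, with masses $M_1>M_2$, and put $P=P_1+P_2$ and $q=P_1-P_2$. The matrix element is $V^\mu-A^\mu$, where

$$
V^\mu=ig\,\varepsilon^{\mu\nu\alpha\beta}\epsilon^*_\nu P_\alpha q_\beta,\qquad
A^\mu=f\epsilon^{*\mu}+(\epsilon^*\!\cdot P)(a_+P^\mu+a_-q^\mu).\tag{1}
$$

In the model of Refs. [1,4] it equals

$$
i\mathcal N\!\int\!\frac{d^4k}{(2\pi)^4}\frac{\chi_1\chi_2}{N_0}\,
{\rm Tr}\big[(\not p_2+m_2)\gamma^\mu(1-\gamma_5)(\not p_1+m_1)\gamma_5(-\not k+m)\,\epsilon^*\!\cdot\Gamma\big].\tag{2}
$$

Here $p_i=P_i-k$, $N_0=k^2-m^2$ and $N_i=p_i^2-m_i^2$, with $+i0$ understood, and $\mathcal N>0$ is a normalization. The regulated propagators are

$$
\chi_i=\frac1{N_i(N_i-L_i)}=\int_0^\infty\! ds\,\rho_i(s)e^{sN_i},\qquad
\rho_i(s)=\frac{1-e^{-L_is}}{L_i},
$$

with $L_i=\Lambda_i^2-m_i^2>0$. The trace has the form $S_\gamma+S_D/D$, so each form factor splits as $F=F^\gamma+F^D$. Throughout we assume

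$$
|m_i-m|<M_i<m_i+m,\qquad q^2\le(M_1-M_2)^2.\tag{3}
$$

The $B\to\rho$ parameters of Refs. [1,5] satisfy these mass conditions.

Put $m_+=m_2+m$ and $m_-=m_1-m$. Besides a constant $D$, we consider

$$
D_n=M_2^{1-2n}(Y-i0)^n\quad(n>0),\qquad D_{\rm LF}=M_0'+m_+,\tag{4}
$$

where $M_0'$ is the invariant mass of the final constituents and

$$
Y=2k\cdot P_2+M_2m_+=L+N_0-N_2,\qquad L=M_2^2+m_+(M_2+m-m_2)>0 .
$$

In the counting of Ref. [1], $D_n$ has power $n$ and $D_{\rm LF}$ has power $1/2$. The case $D_1$ is $D_{\rm cov}$.

Introduce Schwinger parameters $s_j$ with $\Sigma=s_0+s_1+s_2>0$ and $\alpha_j=s_j/\Sigma$. Then

$$
X\equiv\sum_{j=0}^2s_jN_j=\Sigma\,[(k-\bar k)^2-C],\qquad \bar k=\alpha_1P_1+\alpha_2P_2,\tag{5}
$$

$$
C=\alpha_0m^2+\alpha_1m_1^2+\alpha_2m_2^2-\alpha_0\alpha_1M_1^2-\alpha_0\alpha_2M_2^2-\alpha_1\alpha_2q^2 .
$$

After Wick rotation, a polynomial numerator $S$ gives

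$$
-i\!\int\!\frac{d^4k}{(2\pi)^4}e^XS=E\,\langle S\rangle,\qquad E=\frac{e^{-\Sigma C}}{16\pi^2\Sigma^2}.\tag{6}
$$

The average is Gaussian in $\ell=k-\bar k$, with $\langle\ell^\mu\ell^\nu\rangle=-\eta g^{\mu\nu}$ and $\eta=1/(2\Sigma)$.

We describe a covariant vector meson vertex by a weight $R$ on $s_2>0$, $s_0>-s_2$:

$$
\frac{\chi_2}{N_0D}=-\int ds_0\,ds_2\,R(s_0,s_2)\,e^{s_0N_0+s_2N_2}.\tag{7}
$$

Equations (2), (6) and (7) give the frame-independent form factors

$$
F=\mathcal N\!\int\! d^3s\,\rho_1(s_1)\,E\,\big[\theta(s_0)\rho_2(s_2)\,O_F^\gamma+R(s_0,s_2)\,O_F^D\big].\tag{8}
$$

The operators, derived in Appendix A, are

$$
\begin{aligned}
O_g^\gamma&=2\bar m, & O_g^D&=4\eta,\\
O_f^\gamma&=4\bar G+8\eta(m_-+2m_2), & O_f^D&=8\eta(\bar c+6\eta),\\
O_{a_\pm}^\gamma&=4\alpha_1(m+m_-\alpha_1)\mp2(\bar m-2m_-\alpha_1\alpha_2),\quad & O_{a_\pm}^D&=4\alpha_1(u_1\pm u_2)\mp4\eta .
\end{aligned}\tag{9}
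$$

Here $\bar m=\alpha_0m+\alpha_1m_1+\alpha_2m_2$ and $u_i=\bar c_i+6\eta-\alpha_i(\bar c+8\eta)$. The other barred quantities are the values at $k=\bar k$ of

$$
\begin{gathered}
G=m\,p_1\!\cdot p_2+m_1\,p_2\!\cdot k+m_2\,p_1\!\cdot k+mm_1m_2,\\
c_1=p_2\!\cdot k-mm_2,\qquad c_2=p_1\!\cdot k+mm_1,\\
c=P_1\!\cdot P_2-k^2+m_1m_2+m(m_1-m_2).
\end{gathered}
$$

All weights constructed below give absolutely convergent integrals in the range (3), as shown in Appendix B.

## 3. Light-front calculation of the weak form factors

Take $P_1^+=P_2^+=1$, $\mathbf P_{1\perp}=0$ and $\mathbf q=(Q,0)$, so that $q^2=-Q^2<0$. Write $k^+=z=1-x$ and $\mathbf k'=\mathbf k+z\mathbf q$. Timelike LF results are defined by analytic continuation.

Let $\epsilon_x,\epsilon_y$ be the linear transverse polarizations. Let $\epsilon_L$ be the combination of $\epsilon_x$ and the helicity-zero vector with $\epsilon_L\cdot P=0$ and $\epsilon_L^+=1$. The extraction of Ref. [1] takes $g$ from $V^+(\epsilon_y)$ and uses

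$$
a_+=-\frac{A^+(\epsilon_x)}{2Q},\qquad f=A^+(\epsilon_L),\qquad a_-=a_++\frac{f-A^x(\epsilon_x)}{Q^2}.\tag{10}
$$

From now on $S$ denotes a trace projected on one form factor in this way. It is at most quadratic in $k^-$, so

$$
S=S_0+N_0S_1+N_0^2S_2
$$

with $k^-$-independent coefficients.

### 3.1. Valence contribution

At the spectator pole $N_0=0$ one has $N_2=x(M_2^2-M_0'^2)$, so $D$ becomes a function of $x$ and $N_2$. We call it *admissible* if

$$
\frac1{D(x,N_2)}=\int_{[0,\infty)} w(x,ds)\,e^{sN_2}\qquad(N_2<0),
$$

where the positive measures $w(x,\cdot)$ have uniformly bounded mass. Convolving with $\rho_2$ gives

$$
\phi(x,N_2)\equiv\frac{\chi_2}{D}=\int_0^\infty\! ds\,\rho(x,s)e^{sN_2},\qquad 0\le\rho\le{\rm const}\cdot s.\tag{11}
$$

A positive constant $D$ is admissible. So are the denominators (4), with densities

$$
w_n(s)=\frac{M_2^{2n-1}s^{n-1}e^{-Ls}}{\Gamma(n)},\qquad
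w_{\rm LF}(x,s)=\frac x\pi\int_0^\infty\!\frac{\sqrt v\,dv}{v+m_+^2}\,e^{-xs(v+M_2^2)}.
$$

Since $\langle\ell^+\ell^+\rangle=0$, averaging a $k^-$-independent function $T$ fixes $x=\alpha_0$:

$$
E\langle T\rangle=\frac1{16\pi^3\Sigma}\int d^2\mathbf k\;e^X\,T\,\Big|_{x=\alpha_0}.\tag{12}
$$

At this $x$ the exponent does not depend on $k^-$, so it may be evaluated at $N_0=0$. Using $ds_0/\Sigma=dx/(1-x)$, we can write the valence overlap as

$$
\begin{aligned}
F^{D,\rm val}&=\frac{\mathcal N}{16\pi^3}\int_0^1\!\frac{dx}{1-x}\int d^2\mathbf k\,\chi_1\,\phi\,S_0\\
&=\mathcal N\!\int_{s_0>0}\!d^3s\,\rho_1(s_1)\,\rho(\alpha_0,s_2)\,E\langle S_0\rangle .
\end{aligned}\tag{13}
$$

For the $\gamma^\mu$ term, replace $\rho$ by $\rho_2$.

### 3.2. Zero-mode contribution

Suppose first that $D$ is an admissible function of $p_2^2$ alone, so that $R=\theta(s_0)\rho(s_2)$. A factor $N_0$ in Eq. (6) acts as $\partial/\partial s_0$, and therefore

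$$
E\langle S\rangle=\sum_{j=0}^2\partial_{s_0}^{\,j}\big(E\langle S_j\rangle\big).\tag{14}
$$

The $S_j$ may contain inverse powers of $z$. This is harmless, because the identity involves only finitely many $z$ derivatives at $z=1-\alpha_0>0$.

Integrate Eq. (14) over $s_0>0$. The term $j=0$ gives the valence overlap. The term $j=2$ vanishes because $S_2=O(x^2)$. The term $j=1$ leaves the zero mode $-E\langle S_1\rangle$ at $s_0=0$.

Define

$$
\mathcal B_\rho[T]=\mathcal N\int ds_1ds_2\,\rho_1(s_1)\rho(s_2)\,(ET)_{s_0=0}.
$$

The values of $S_1$ in Eq. (A.2) then give $F=F^{\rm val}+F^{\rm ZM}$, with $g^{\rm ZM}=a_+^{\rm ZM}=0$ and

$$
\begin{aligned}
f^{\rm ZM}&=4\,\mathcal B_\rho[m_1m_2-\alpha_1\alpha_2q^2-2\eta],\\
a_-^{\rm ZM}&=\frac{2(m_1+m_2)}{q^2}\mathcal B_{\rho_2}[1]
+\frac4{q^2}\mathcal B_\rho[4\eta-m_1m_2+\alpha_1(2\alpha_2-\alpha_1)q^2].
\end{aligned}\tag{15}
$$

The term with $\mathcal B_{\rho_2}$ belongs to $\gamma^\mu$. Its $\Sigma$ integral gives the logarithmic zero mode of Ref. [1], whose axial form factors have the opposite overall sign. We denote the remaining terms by $F^{D,\rm ZM}$.

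The result proposed in Ref. [1] for $n>0$ is

$$
F^{\rm CJ}=F^\gamma+F^{D,\rm val}.
$$

### 3.3. Vertex contribution for $D=D_{\rm cov}$ and $D_n$

The denominators $-N_j-i0$ and $Y-i0$ have imaginary parts of the same sign and can be exponentiated together. Since $1/D_n=\int d\tau\,w_n(\tau)e^{\tau(N_2-N_0)}$, the weight in Eq. (7) is

$$
R_n(s_0,s_2)=\int_{\max(0,-s_0)}^{s_2}d\tau\,w_n(\tau)\,\rho_2(s_2-\tau).\tag{16}
$$

For $s_0>0$ this is the valence weight $\rho(s_2)$, and Section 3.2 applies. However, $R_n$ is also positive for $-s_2<s_0<0$. Hence, for all four form factors and every $n>0$,

$$
\boxed{\;F=F^{\rm CJ}+F^{D,\rm ZM}+F^{\rm ext},\qquad
F^{\rm ext}=\mathcal N\!\int_{s_0<0}\!d^3s\,\rho_1R_n\,E\,O_F^D .\;}\tag{17}
$$

Because $g^{\rm ZM}=0$ and $O_g^D>0$, it follows that

$$
g(q^2)>g^{\rm val}(q^2)\qquad\text{for all }n>0\text{ and }q^2\le(M_1-M_2)^2.\tag{18}
$$

For $D_{\rm cov}$ the two corrections combine into one LF integral. Put $t=-s_0$ and $\sigma=s_0+s_2$. Equation (16) gives $R_1=e^{-Lt}\rho(\sigma)$, so the full exponent is $s_1N_1+\sigma N_2-tY$.

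Now expand $S$ in powers of $Y$. At fixed $s_1$ and $\sigma$, each factor $Y$ acts as $-\partial_t$. At $x=0$ the linear coefficient is again $S_1$, and the quadratic coefficient is $O(x^2)$. The boundary term of the $t$ integral is thus $+E\langle S_1\rangle$, which cancels $F^{D,\rm ZM}$. Applying Eq. (12) to the remaining term, with $x=-t/\Sigma$, we obtain

$$
\boxed{\;F-F^{\rm CJ}=F^{\rm pole}\equiv\frac{\mathcal N}{16\pi^3}\int_{-\infty}^0\!dx\int d^2\mathbf k\;
\frac{M_2\,\chi_1\chi_2}{L-N_2}\,S_D\,\Big|_{Y=0}.\;}\tag{19}
$$

On this domain both virtualities are negative:

$$
\begin{aligned}
N_1&=x\,[M_1^2+Q^2+M_2m_++zM_2^2]-(\mathbf k'-\mathbf q)^2-m_1^2,\\
N_2&=x\,[M_2^2+M_2m_++zM_2^2]-\mathbf k'^2-m_2^2 .
\end{aligned}
$$

Equation (19) can be checked directly by Cauchy's theorem. For $k^+>P_1^+$, all five propagator and regulator poles lie in the lower $k^-$ half-plane, but the pole of $1/D_{\rm cov}$ lies in the upper one. Its residue, at which $-N_0=L-N_2$, is precisely Eq. (19). For $g$ one has $S_D=4k_y^2$, so the integral is positive.

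Power counting is therefore right that $1/D_{\rm cov}$ produces no $\delta(x)$ term. What it misses is the finite region $x<0$.

We can also identify what Jaus's rules compute in this case. At the spectator pole, $D_{\rm cov}$ coincides with $\widetilde D=(L-N_2)/M_2$. By partial fractions, $\chi_2/\widetilde D$ is a linear combination of $\chi_2$ and the same function with $L_2\to L$, with a limit taken if $L=L_2$. His rules are independent of the regulator and exact for constant $D$ [1,3], so they are exact for $\widetilde D$. Thus

$$
F^{\rm Jaus}=F^{\rm CJ}+F^{D,\rm ZM},\qquad F=F^{\rm Jaus}+F^{\rm ext}.\tag{20}
$$

### 3.4. No effective inclusion in the valence region

The $\gamma^\mu$ zero mode can be written as a valence convolution [1,3]. We now show that this is impossible for $F^{\rm pole}$. Fix the meson and quark masses, any $q^2<0$, and any one of the four form factors. Suppose that

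$$
F^{\rm pole}=\frac{\mathcal N}{16\pi^3}\int_0^1\!\frac{dx}{1-x}\int d^2\mathbf k\,\chi_1\chi_2\,\mathcal O(x,\mathbf k)\tag{21}
$$

holds and converges absolutely for all $L_1,L_2>0$, with $\mathcal O$ independent of $L_1$ and $L_2$.

Each side integrates $\chi_1\chi_2$ against a signed measure in the $(N_1,N_2)$ plane. As a function of $(L_1,L_2)$ this is a double Stieltjes transform, which determines the measure. The two measures must therefore be equal.

In the valence region, $N_1-N_2-2\mathbf k'\!\cdot\mathbf q$ is bounded and $|N_2|\ge\mathbf k'^2-M_2^2$. The measure on the right of Eq. (21) is thus supported where

$$
|N_1-N_2|\le2Q\sqrt{|N_2|}+{\rm const}.\tag{22}
$$

On $Y=0$ write $k=\beta_1P_1+\beta_2P_2+k_T$, with $k_T\cdot P_i=0$. Given $N_1$ and $N_2$, only the direction of $k_T$ is free. The measure $dx\,d^2\mathbf k\propto d^4k\,\delta(Y)$ is uniform on this circle. Keep $k_T\neq0$ bounded and let $\beta_1\to-\infty$. The condition $Y=0$ gives

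$$
\beta_1+\beta_2\simeq-\beta_1\frac{q\cdot P_2}{M_2^2},\qquad
\beta_1-\beta_2\simeq\beta_1\frac{P\cdot P_2}{M_2^2}.
$$

Both scalar products are positive. Hence $k^+\to+\infty$, and eventually the whole circle lies in $x<0$.

In the rest frame of $P_2$, put $r=|\vec k|$. Then $|N_2|\simeq r^2$ and $|N_1-N_2|\simeq2|\vec q\,|r$, where

$$
|\vec q\,|^2=Q^2+(q\cdot P_2)^2/M_2^2>Q^2 .
$$

These circles therefore violate Eq. (22) for large $r$.

Finally, $c,c_1,c_2\simeq r^2$. By Eq. (A.1), the circle averages of $S_D$ are

$$
g:\ -2k_T^2,\qquad f:\ -4c\,k_T^2,\qquad a_\pm:\ -4\beta_1(\beta_1\pm\beta_2)r^2+O(r^3).
$$

None vanishes for large $r$. The measure on the left of Eq. (21) thus has nonzero density on an open set outside (22), a contradiction.

Since $F^{\rm CJ}$ is itself a convolution of the form (21) [1], no such convolution gives the full $g$, $f$, $a_+$ or $a_-$ for $D_{\rm cov}$.

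### 3.5. Transition form factors for $D=D_{\rm LF}$

The function $D_{\rm LF}=\sqrt{M_2^2-N_2/x}+m_+$ is given only in the valence region, so its covariant vertex must first be specified. Following Refs. [13,14], we require the LF projection of Eq. (7) to be $\phi/(1-x)$ for $0<x<1$ and zero elsewhere. This preserves the valence wave function for transverse polarization. The construction applies to any admissible $D$.

The longitudinal Gaussian integral gives

$$
\frac i{2\pi}\int dk^-e^{s_0N_0+s_2N_2}=-\frac{\delta(x-x')}{s_0+s_2}\,e^{s_2N_2}\Big|_{N_0=0},
\qquad x'=\frac{s_0}{s_0+s_2}=\frac{\alpha_0}{1-\alpha_1}.
$$

The projection of Eq. (7) is therefore

$$
\frac1{1-x}\int ds\,R\Big(\frac{xs}{1-x},s\Big)e^{sN_2}.
$$

By uniqueness of the Laplace transform, the requirement has exactly one solution,

$$
R(s_0,s_2)=\theta(s_0)\,\rho(x',s_2).\tag{23}
$$

Note that the valence formula (13) contains $\rho(\alpha_0,s_2)$ instead.

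The weight can be eliminated from the answer. Write the operators (9) as $O_F^D=o_0+o_1\eta+o_2\eta^2$. Insert $\rho_1(s)=(s/L_1)\int_0^{L_1}d\lambda\,e^{-\lambda s}$ in Eq. (8), and integrate over $\Sigma$ using Eq. (11). This gives

$$
\boxed{\;F^D=\frac{\mathcal N}{16\pi^2L_1}\int_0^{L_1}\!\!d\lambda\int\! d\alpha_1d\alpha_2\,\frac{\alpha_1}{\alpha_2^2}
\Big[o_0\,\partial_\nu+\frac{\alpha_2}2o_1+\frac{\alpha_2^2}4o_2\,\partial_\nu^{-1}\Big]\phi(x',\nu).\;}\tag{24}
$$

The $\alpha$ integral runs over the unit simplex, $\partial_\nu^{-1}=\int_{-\infty}^\nu$, and $\nu=-(C+\lambda\alpha_1)/\alpha_2<0$. Equation (24) expresses the whole $1/D$ term of the triangle, including its nonvalence part in any frame, through the LF function $\chi_2/D$. It holds directly at timelike $q^2$ up to zero recoil.

For $g$ the trace is independent of $k^-$. The same steps then turn Eq. (13) into Eq. (24) with $x'$ replaced by $\alpha_0$. Subtracting,

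$$
g-g^{\rm val}=\frac{\mathcal N}{8\pi^2L_1}\int_0^{L_1}\!\!d\lambda\int\! d\alpha_1d\alpha_2\,\frac{\alpha_1}{\alpha_2}\,\chi_2(\nu)
\Big[\frac1{D(x',\nu)}-\frac1{D(\alpha_0,\nu)}\Big].\tag{25}
$$

Inside the simplex $x'>\alpha_0$, and $D_{\rm LF}(x,\nu)$ is strictly decreasing in $x$. Hence $g>g^{\rm val}$ for $D_{\rm LF}$ throughout the range (3).

### 3.6. Condition for exactness

Consider any vertex (7) for which Eq. (8) converges absolutely, and any admissible valence function. Hold both fixed, and suppose that $g=g^{\rm val}$ on an open set of values of $(L_1,M_1^2,q^2)$.

Subtract Eq. (13) from the $1/D$ part of Eq. (8), multiply by $L_1/\mathcal N$, and differentiate in $L_1$. Convergence is preserved because $s\,e^{-L_1s}\le\rho_1(s)$. We find

$$
\int d^3s\,\frac{s_1}{\Sigma^3}\,e^{-L_1s_1-\Sigma C}\,\big[R(s_0,s_2)-\theta(s_0)\rho(\alpha_0,s_2)\big]=0 .
$$

The three parameters appear only in $\exp[-L_1s_1+M_1^2s_1\alpha_0+q^2s_1\alpha_2]$. The variables $(s_1,s_1\alpha_0,s_1\alpha_2)$ determine $(s_0,s_1,s_2)$. Uniqueness of the three-dimensional Laplace transform therefore makes the bracket vanish almost everywhere.

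The first term of the bracket does not depend on $s_1$. For $s_0>0$, varying $s_1$ moves $\alpha_0$ through $(0,x')$, and $x'$ can be arbitrarily close to 1. Hence $\rho$ is independent of $x$ and $R=\theta(s_0)\rho(s_2)$. This means that $D$ is a function of $p_2^2$ alone. Section 3.2 proves the converse for all four form factors.

*Within this class, the valence and zero-mode contributions give the exact form factors for all $L_1$, $M_1$ and $q^2$ if and only if $D$ depends only on $p_2^2$.*

Such a $D$ has $n=0$, since $p_2^2$ stays finite when $p_2^-\sim1/x$. Table 1 collects the results.

**Table 1.** The exact $1/D$ term for each denominator.

| $D$ | Power | Exact $F^D$ | $g-g^{\rm val}$ |
|---|---|---|---|
| constant, or $D(p_2^2)$ | $0$ | valence + zero mode, Eq. (15) | $0$ |
| $D_{\rm cov}$ | $1$ | valence + pole at $x<0$, Eq. (19) | $>0$ |
| $D_n$ | $n>0$ | Eq. (17) | $>0$ |
| $D_{\rm LF}$, with vertex (23) | $1/2$ | Eq. (24) | $>0$ |

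## 4. Summary and discussion

We have obtained all four $P\to V$ form factors of the covariant triangle for $D_{\rm cov}$, for all its positive powers, and for every admissible LF denominator, including $D_{\rm LF}$. The results of Ref. [1] for the $\gamma^\mu$ term and for constant $D$ stand. The criterion $n>0$, however, does not make the valence calculation complete. Even $g$, which has no zero mode, receives a strictly positive correction for $D_n$ and $D_{\rm LF}$.

The disagreement between Refs. [1,5] and Ref. [3] over $D_{\rm cov}$ is settled by Eqs. (19) and (20). Neither prescription gives the triangle with that vertex. Jaus's prescription gives the exact triangle for $\widetilde D$, which has the same valence wave function.

Reference [1] reports agreement of its $D_{\rm cov}$ result with $q^+>0$ and manifestly covariant calculations. We have not repeated those computations. The $q^+>0$ formulas printed there also contain no residue of $1/D_{\rm cov}$, and Eq. (19) shows that agreement with the covariant diagram cannot hold identically.

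Our results concern the one-loop model (2), and we have not evaluated the corrections numerically. For $D_{\rm LF}$ they refer to the vertex (23), which is unique within the representation (7). They do not bear on the internal consistency of the three-dimensional models of Refs. [9–11].

## Appendix A. Trace terms

We use ${\rm Tr}[\gamma_5\gamma^\mu\gamma^\nu\gamma^\alpha\gamma^\beta]=4i\varepsilon^{\mu\nu\alpha\beta}$. Put $e=\epsilon^*\!\cdot P$, $\kappa=\epsilon^*\!\cdot k$ and $[a,b]^\mu=i\varepsilon^{\mu\nu\alpha\beta}\epsilon^*_\nu a_\alpha b_\beta$. Since $\epsilon^*\!\cdot\Gamma=\not\epsilon^{\,*}+2\kappa/D$, the traces are

$$
\begin{aligned}
S_{V,\gamma}^\mu&=-4\big(m[p_1,p_2]+m_1[k,p_2]+m_2[p_1,k]\big)^\mu,\\
S_{V,D}^\mu&=8i\kappa\,\varepsilon^{\mu\nu\alpha\beta}k_\nu P_{1\alpha}P_{2\beta},\\
S_{A,\gamma}^\mu&=4\big(G\epsilon^*-e[mP_2+(m_2-m)k]+\kappa[m_+P_1-m_-(P_2-2k)]\big)^\mu,\\
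S_{A,D}^\mu&=8\kappa\,U^\mu,\qquad U=c_1P_1+c_2P_2-c\,k .
\end{aligned}\tag{A.1}
$$

To average the first three lines, use $[P,q]=-2[P_1,P_2]$ and

$$
\langle\kappa\rangle=\alpha_1e,\qquad\langle\kappa k\rangle=\alpha_1e\,\bar k-\eta\epsilon^*,\qquad\langle G\rangle=\bar G+4\eta(m_-+m_2).
$$

For the last line, Gaussian integration by parts gives $\langle\kappa U\rangle=\alpha_1e\langle U\rangle-\eta\langle\epsilon^*\!\cdot\partial_kU\rangle$, where

$$
\begin{aligned}
\langle U\rangle&=\sum_{i=1}^2\big[\bar c_i+4\eta-\alpha_i(\bar c+6\eta)\big]P_i,\\
\epsilon^*\!\cdot\partial_kU&=-2\kappa P_1+(e-2\kappa)P_2+2\kappa k-c\,\epsilon^* .
\end{aligned}
$$

With $\langle c\rangle=\bar c+4\eta$, comparison with Eq. (1) yields Eq. (9).

For the zero modes, write $\partial=\partial/\partial k^-$. Then

$$
\partial\kappa=\tfrac12\epsilon^{*+},\qquad\partial c_i=\tfrac12-z,\qquad\partial c=-z,\qquad\partial G=-xm+(m_1+m_2)(\tfrac12-z).
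$$

In particular $\partial U^+=x^2$. The only quadratic term in $k^-$ occurs in $A^+(\epsilon_L)$ and has $S_2=4x^2/z^2$. The trace for $V^+(\epsilon_y)$ is independent of $k^-$. At $x=0$, the nonzero values of $S_1=\partial S$ are

$$
\begin{aligned}
A^+(\epsilon_L):&\quad S_{1,D}=4(\mathbf k\cdot\mathbf k'-m_1m_2),\\
A^x(\epsilon_x):&\quad S_{1,\gamma}=-2(m_1+m_2),\qquad S_{1,D}=-4k_x'(k_x+k_x').
\end{aligned}\tag{A.2}
$$

In Eq. (12), $\mathbf k$ has mean $-\alpha_2\mathbf q$ and variance $\eta$ per component, and $\mathbf k'$ has mean $\alpha_1\mathbf q$. Equation (15) follows from Eqs. (10) and (A.2).

## Appendix B. Convergence in the decay region

On the unit simplex, $C$ is nonincreasing in $q^2$, so it suffices to bound it at zero recoil. Put both mesons at rest and take $k=(k^0,\vec0)$. All three $N_j$ are negative if

$$
|k^0|<m,\qquad|k^0-M_1|<m_1,\qquad|k^0-M_2|<m_2 .
$$

By Eq. (3), which also implies $M_1-M_2<m_1+m_2$, these intervals intersect pairwise. They therefore have a common point. Evaluating Eq. (5) there gives $C\ge-\sum_j\alpha_jN_j\ge C_0>0$.

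For $s_0>0$, the product of weights is bounded by ${\rm const}\cdot s_1s_2\le{\rm const}\cdot z^2\Sigma^2$. This compensates the at most two powers of $\eta$, and the at most two powers of $1/z$ in Eq. (13). The factor $e^{-\Sigma C_0}$ controls large $\Sigma$.

For $s_0=-y\Sigma<0$, put $\bar k_0=\alpha_1P_1+(1-\alpha_1)P_2$. Completing the square gives

$$
C+Ly=C|_{y=0}+y\,(M_2m_++2\bar k_0\!\cdot P_2)+y^2M_2^2\ge b\,(1+y)^2
$$

for some $b>0$. With masses in fixed units, Eqs. (9) and (16) imply

$$
R_n\le{\rm const}\cdot e^{-Ly\Sigma}\,\Sigma^{n+1}(1+y)^{n-1},\qquad
|O_F^D|\le{\rm const}\cdot[(1+y)^2+\eta]^2 .
$$

Using $d^3s=\Sigma^2d\Sigma\,d\alpha_1dy$ and $\rho_1\le\Sigma$, the $\Sigma$ integral in Eq. (17) is $O\big((1+y)^{-n-3}\big)$, which is integrable in $y$.

These bounds are locally uniform for complex $q^2$ with ${\rm Re}\,q^2\le(M_1-M_2)^2$. The Schwinger integrals therefore also provide the analytic continuations of the spacelike LF expressions.
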